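\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\form}{\langle\cdot,\cdot\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{An elementary proof of the rank gaps\\ in the Generalized SOS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\|z\|_\star^2$ be a Hermitian form on $\C^n$, possibly indefinite or degenerate. Gao and Ng showed that the rank $R$ of a Hermitian polynomial $A(z,\bar z)\|z\|_\star^2$ avoids certain explicit intervals. We give a short proof of their theorem which uses only linear algebra and general position. It requires no hyperplane restriction theorem, no Macaulay representations and no homogenization.

The proof also widens the gaps: if the form has $m\geq1$ non-zero eigenvalues, then for every integer $k\geq 0$, either $R\leq km$ or $R\geq (k+1)(m-k)$.
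\end{abstract}

\section{Introduction}

Let $\form_\star$ be a Hermitian form on $\C^n$ and write $\|z\|^2_\star=\langle z,z\rangle_\star$. If $A(z,\bar z)$ is a Hermitian (i.e.\ real valued) polynomial, then the coefficients of $A(z,\bar z)\|z\|_\star^2$ form a Hermitian matrix, whose rank $R$ is called the \textit{rank} of $A(z,\bar z)\|z\|_\star^2$. Diagonalizing this matrix gives
\begin{equation}\label{decomposition}
A(z,\bar z)\|z\|_\star^2=|F_1|^2+\cdots+|F_p|^2-|F_{p+1}|^2-\cdots-|F_{p+q}|^2,
\end{equation}
with $p+q=R$ and with linearly independent $F_1,\ldots,F_R\in\C[z_1,\ldots,z_n]$. The \textit{Generalized SOS problem} of~\cite{GN1} asks which values $R$ can take.

The original case is that of the Euclidean norm with $q=0$, in which the product is a sum of squares (SOS). Here Huang's lemma~\cite{Hu} excludes $0<R<n$. Ebenfelt's \textit{SOS Conjecture}~\cite{Eb}, which implies the Huang--Ji--Yin Gap Conjecture for rational proper maps between balls, predicts that below an explicit threshold $R$ always lies in one of the intervals $[kn-k(k-1)/2,\,kn]$. A proof has recently been given in the preprint~\cite{WYZ} of Wang--Yue--Zhou. Their theorem assumes positivity and does not cover other signatures. For non-degenerate forms of any signature, Gao~\cite{Ga} used Macaulay's theorem to show that $rn-r(r-1)\leq R\leq rn$ when $A$ is bihomogeneous of rank $r\leq n-1$. With no hypothesis on the signatures or on the rank of $A$, there is the following theorem of Gao and Ng.

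\begin{theorem}[{\cite[Theorem 1.2]{GN1}}]\label{GN thm}
Suppose that the null space of $\form_\star$ has dimension $\tau$, and that $k_0$ is the largest integer $k\geq0$ with $n\geq k^2+k(3+2\tau)+2+\tau$. If $A$ is a non-zero Hermitian polynomial, then the rank $R$ of $A(z,\bar z)\|z\|_\star^2$ satisfies either
$$
R\geq (k_0+1)n-(k_0+1)(k_0+\tau)
$$
or, for some $k\in\{1,\ldots,k_0\}$,
$$
kn-k(k-1+\tau)\leq R\leq kn+k(2+\tau).
$$
\end{theorem}

The integer $k_0$ exists exactly when $n-\tau\geq2$. The condition $A\neq0$, which only rules out $R=0$, is implicit in~\cite{GN1}.

In~\cite{GN1}, Eq.(\ref{decomposition}) is homogenized so that $F=(F_1,\ldots,F_R)$ becomes a rational map of projective spaces preserving orthogonality. The spans of the images of general linear subspaces are bounded from below by iterating the hyperplane restriction theorem of~\cite{GN2}, a counterpart of a theorem of Green~\cite{Gr1}. A computation with Macaulay representations then shows that these bounds are incompatible with orthogonality when $R$ lies in a gap.

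We keep Gao and Ng's idea of comparing two orthogonal subspaces of about half the dimension, and Proposition~\ref{orthogonal} below is a variant of their Proposition~2.4. The simplification comes from two changes. First, we stay in $\C^n$ and use only the subspaces \textit{containing the null space} of the form. Taking the orthogonal complement is an involution on these subspaces, so degenerate forms and inhomogeneous polynomials need no separate treatment. Second, we do not estimate the dimensions of the spans in terms of $R$. We only compare their successive differences with one another (Proposition~\ref{increment}), and this can be done by passing a subspace through a few points.

Such differences, taken along a general flag, are also estimated and combined with orthogonality in~\cite{WYZ}. For homogeneous maps and non-degenerate forms, Proposition~\ref{increment} is close to the exchange of two general hyperplanes in~\cite{Gr1}, and it could be deduced from the Borel-fixedness of generic initial ideals (see~\cite{Gr2}). We prove it directly, and none of the results cited above is used in our proofs.

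What we obtain is the following stronger statement.

\begin{theorem}\label{main thm}
Suppose that $\form_\star$ has $m=n-\tau\geq1$ non-zero eigenvalues. Let $A$ be a Hermitian polynomial and let $R$ be the rank of $A(z,\bar z)\|z\|_\star^2$. Then for every integer $k\geq0$,
$$
R\leq km\qquad\text{or}\qquad R\geq(k+1)(m-k).
$$
\end{theorem}

As a consequence, the upper bound $kn+k(2+\tau)$ in Theorem~\ref{GN thm} can be lowered to $k(n-\tau)$. For $\tau=0$ this is the bound $kn$ of the SOS Conjecture, which is obtained in~\cite{GN1} for bihomogeneous $A$.

\medskip
\noindent\textbf{Remark.} Every value $km$ occurs. Choose coordinates in which $\|z\|_\star^2=\sum_{j=1}^m\epsilon_j|z_j|^2$ with $\epsilon_j=\pm1$. Then $A=\sum_{i=0}^{k-1}|z_1|^{2i}$ gives $R=km$, because the monomials $z_1^iz_j$ are distinct. For $m\geq2$, the polynomial $A=\epsilon_1|z_1|^2-\epsilon_2|z_2|^2$ gives $R=2m-2$, so for $k=1$ both bounds are attained.

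%---------------------------------------------------------------

\section{Orthogonality and the growth of linear spans}

We keep the notation of Theorem~\ref{main thm} and Eq.(\ref{decomposition}). The values of the map $F=(F_1,\ldots,F_R):\C^n\to\C^R$ span $\C^R$, since its components are linearly independent. A polynomial in $z,\bar w$ is determined by its restriction to $w=z$, so Eq.(\ref{decomposition}) gives
\begin{equation}\label{polarized}
\langle F(z),F(w)\rangle_{p,q}=A(z,\bar w)\langle z,w\rangle_\star ,
\end{equation}
where $\form_{p,q}$ is the standard non-degenerate Hermitian form of signature $(p,q)$ on $\C^R$.

Let $K\subset\C^n$ be the null space of $\form_\star$, so that $\dim(\C^n/K)=m$. For a linear subspace $M\subset\C^n$ and for vectors $v_1,\ldots,v_l\in\C^n$, not necessarily independent, put
$$
S(M):=\mathrm{span}\,F(M)\subset\C^R,\qquad
[v_1,\ldots,v_l]:=K+\C v_1+\cdots+\C v_l .
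$$
For $l=0$ the latter space is $K$. We define
$$
D_l:=\max_{v_1,\ldots,v_l}\dim S([v_1,\ldots,v_l]),\qquad 0\leq l\leq m,
$$
and call an $l$-tuple \textit{general} if it attains this maximum. Then
$$
0\leq D_0\leq D_1\leq\cdots\leq D_m=R,
$$
and we write $d_l:=D_l-D_{l-1}\geq 0$ for $1\leq l\leq m$.

The general $l$-tuples form a non-empty Zariski open subset of $(\C^n)^l$. Indeed, $S([v_1,\ldots,v_l])$ is spanned by the vectors $F(u+t_1v_1+\cdots+t_lv_l)$ with $u\in K$ and $t\in\C^l$. Each of these depends polynomially on the tuple, and the independence of some $D_l$ of them is expressed by the non-vanishing of a minor.

\begin{proposition}\label{orthogonal}
For $0\leq l\leq m$, we have $D_l+D_{m-l}\leq R$.
\end{proposition}

\begin{proof}
Let $G_l$ be the Grassmannian of $l$-dimensional subspaces of $\C^n/K$, viewed as subspaces of $\C^n$ containing $K$. The map $(v_1,\ldots,v_l)\mapsto[v_1,\ldots,v_l]$, defined on the tuples independent modulo $K$, is a continuous open surjection onto $G_l$. Hence $\dim S(M)=D_l$ for all $M$ in a dense open subset of $G_l$, in the usual topology. The same holds with $m-l$ in place of $l$.

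The form induced on $\C^n/K$ is non-degenerate, so $M\mapsto M^\perp$ is a homeomorphism from $G_l$ onto $G_{m-l}$. As two dense open sets meet, some $M\in G_l$ has both $\dim S(M)=D_l$ and $\dim S(M^\perp)=D_{m-l}$. By Eq.(\ref{polarized}), the spaces $S(M)$ and $S(M^\perp)$ are orthogonal for a non-degenerate form on $\C^R$. Their dimensions therefore add up to at most $R$.
\end{proof}

The next proposition takes the place of the hyperplane restriction theorem.

\begin{proposition}\label{increment}
For $1\leq l\leq j\leq m$, we have $d_l\geq\min(l,d_j)$.
\end{proposition}

\begin{proof}
We may assume that $d_j>0$. Choose $(v_1,\ldots,v_j)$ so that $(v_1,\ldots,v_i)$ is general for every $i\leq j$, and let
$$
H:=[v_1,\ldots,v_{j-1}],\qquad M:=[v_1,\ldots,v_j],\qquad W:=S(M)/S(H).
$$
Then $\dim W=d_j$, and $F$ induces a polynomial map $f:M\to W$ which vanishes on $H$ and whose values span $W$. Fix $x\in M$ with $f(x)\neq0$. Since $x\notin H$, we have $M=H\oplus\C x$. Let $\pi:M\to H$ be the projection along $x$, and consider two conditions on $(y_1,\ldots,y_{l-1})\in M^{l-1}$:
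\begin{itemize}
\item[$(i)$] the tuple $(\pi y_1,\ldots,\pi y_{l-1})$ is general;
\item[$(ii)$] $f(x),f(y_1),\ldots,f(y_{l-1})$ span a space of dimension at least $\min(l,d_j)$.
\end{itemize}
Both are Zariski open. The first holds for $y_i=v_i$. The second holds for some choice because $f(x)$ extends to a basis of $W$ consisting of values of $f$. As $M^{l-1}$ is a vector space, we can satisfy both at once.

For such a choice, let
$$
L:=[\pi y_1,\ldots,\pi y_{l-1}]\subset H,\qquad
L':=[\pi y_1,\ldots,\pi y_{l-1},x]\subset M.
$$
The kernel of the natural map $S(L')\to W$ contains $S(L)$, which has dimension $D_{l-1}$ by $(i)$. Since $L'$ contains $x,y_1,\ldots,y_{l-1}$, the image of this map contains the vectors in $(ii)$. Hence
\[
D_l\geq\dim S(L')\geq D_{l-1}+\min(l,d_j).\qedhere
\]
\end{proof}

Both theorems now follow by cutting the sequence $d_1,\ldots,d_m$ in the middle.

\begin{proof}[Proof of Theorem~\ref{main thm}]
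Let $a:=\lfloor m/2\rfloor$ and $b:=m-a$, so that $a\leq b\leq a+1$. By Proposition~\ref{orthogonal}, $D_a+D_b\leq R$.

\medskip
\noindent\textbf{Case I:} $d_j\leq k$ for all $j>a$. Then $R-D_a=d_{a+1}+\cdots+d_m\leq kb$, and likewise $R-D_b\leq ka$. Thus
$$
R\leq(R-D_a)+(R-D_b)\leq km.
$$

\noindent\textbf{Case II:} $d_j\geq k+1$ for some $j>a$. Then $j\geq b$, so Proposition~\ref{increment} gives $d_l\geq\min(l,k+1)$ for $1\leq l\leq b$. These lower bounds fall short of $k+1$ by at most $k+(k-1)+\cdots+1$ in total. Therefore, for $0\leq i\leq b$,
$$
D_i\geq d_1+\cdots+d_i\geq(k+1)i-\frac{k(k+1)}{2}.
$$
Taking $i=a$ and $i=b$, we get
\[
R\geq D_a+D_b\geq(k+1)(m-k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GN thm}]
Here $m=n-\tau\geq2$, and $R\geq1$ because $A\neq0$. The first alternative reads $R\geq(k_0+1)(m-k_0)$. If it fails, then $R\leq k_0m$ by Theorem~\ref{main thm}, so $(k-1)m<R\leq km$ for some $k\in\{1,\ldots,k_0\}$. Applying Theorem~\ref{main thm} with $k-1$ in place of $k$, we conclude that
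\[
kn-k(k-1+\tau)=k(m-k+1)\leq R\leq k(n-\tau)\leq kn+k(2+\tau).\qedhere
\]
\end{proof}

\end{document}
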